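# Exact low dimensional macroscopic chaos in finite and infinite ensembles of Landau–Stuart oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denoised simulations indicate that the mean field of globally coupled Landau–Stuart oscillators can be both chaotic and low dimensional. We prove that it can, and we bound its dimension. For every coupling strength $0<K<5/4$ we construct frequency distributions for which the dynamics reduce exactly to four ordinary differential equations with a robust strange attractor. The reduction holds for $N=\infty$ and for all large $N$, its finite-size correction is $O(1/N)$, and it can be reconstructed from delays of the order parameter. Chaotic invariant sets exist for every $K<2$, whereas no finite ensemble is chaotic for $K\ge3$. Finally, the macroscopic dimension is bounded uniformly in $N$ and in the frequencies if and only if $K>1$. The optimal bound lies between $2K/(K-1)-2$ and $2K/(K-1)$.

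> Time series can suggest that a large system has a few chaotic collective variables, but they cannot establish that this remains true as the system grows. Here we settle the matter for a family of Landau–Stuart ensembles. Five bands of natural frequencies interact through resonances and generate a Lorenz-type attractor in the mean field. We also identify the coupling strengths at which a low dimensional description is guaranteed whatever the frequencies may be.

## I. Introduction

Sinusoidally coupled phase oscillators admit exact macroscopic equations [1,2]. No comparable closure is known for the basic model with amplitudes, the Landau–Stuart ensemble with distributed frequencies and additive mean-field coupling, in which Matthews, Mirollo and Strogatz observed chaos [3]. Skardal, Restrepo and Ott [4] denoised simulations of this model at $K=0.885$ with uniformly distributed frequencies. They found an effective four-dimensional description and estimated its Lyapunov exponents and dimensions. Collective chaos has also been studied numerically for identical oscillators with complex coefficients [5]. Recently Tokunaga [6] obtained exact reductions for Landau–Stuart populations with couplings such as $Hz^*+\mathrm{Re}(Gz^2)z$, and observed chaos in them numerically. These couplings do not include the additive mean field.

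In this paper we prove the existence of low dimensional macroscopic chaos in the model of Refs. [3,4], over a range of couplings that includes $K=0.885$. We also give dimension bounds that hold for all frequency distributions. To our knowledge neither has been proved before. Our chaotic examples use specially chosen distributions, and the uniform distribution of Ref. [4] is not among them.

Several ideas come from earlier work. Resonances between oscillator communities were studied in Ref. [7], and resonant triplet interactions were derived by normal forms in Ref. [8]. Proving chaos in coupled systems by unfolding a degenerate equilibrium is the method of Refs. [9,10]. In particular, Ref. [10] finds Lorenz attractors for four identical phase oscillators with a suitable coupling function. The normal form that we reach is that of Ref. [11]. We use two published computer-assisted theorems [12,13], and report no computations of our own.

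Section II introduces the system and states the results. Section III derives the four-dimensional description and reconstructs it from the order parameter. Section IV treats Lyapunov exponents, entropy and dimension, and Sec. V discusses what remains open.

## II. System Dynamics

We consider

$$\dot z_n=(1-|z_n|^2+i\omega_n)z_n+K(Z-z_n),\qquad Z=\frac1N\sum_{m=1}^N z_m, \tag{1}$$

with $K>0$ and order parameter $r=|Z|$. We write $a=1-K$, and a star denotes complex conjugation.

For $N=\infty$ the index becomes a label $s\in[0,1]$, the frequency $\omega(s)$ is a bounded measurable function, $Z=\int_0^1z\,ds$, and the state lies in $L^\infty$. Finite ensembles correspond to step functions. Equation (1) commutes with the global rotation $z\mapsto e^{i\theta}z$. The quantity $\|z\|_\infty$ grows at a rate at most $\|z\|_\infty-\|z\|_\infty^3$, so solutions exist for all positive times, and those bounded for all $t\in\mathbb R$ satisfy $|z|\le1$.

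**Theorem 1.** *Let $0<K<5/4$. There are fractions $p_j$, frequencies $\omega_j$ $(j=-2,\dots,2)$ and constants $\delta,c,\tau>0$ with the following property. Take any ensemble, finite or infinite, made of five groups, where group $j$ has a fraction within $\delta$ of $p_j$ and frequencies within $\delta$ of $\omega_j$.*

*(a) There is an invariant five-torus that exponentially attracts a neighborhood whose size in $L^\infty$ does not depend on the ensemble. Modulo global rotation, it carries a closed system of four ordinary differential equations.*

*(b) This system has a trapping region $\mathcal U\cong\mathcal D\times S^1$, with $\mathcal D\subset\mathbb R^3$ and a return map $F:\mathcal D\to\mathcal D$. The delay vector $(r(t)^2,r(t+\tau)^2,\dots,r(t+8\tau)^2)$ is a $C^1$ embedding of $\mathcal U$.*

*(c) Every orbit of $F$ has maximal Lyapunov exponent at least $c$, and $F$ has topological entropy at least $c$. Every ergodic invariant measure has Lyapunov dimension $2<d_L<3$.*

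*(d) Suppose the five bands have uniform densities and fractions $p_j$, and are sampled by $p_jN+O(1)$ evenly spaced frequencies. Then $F_N\to F_\infty$ in $C^1$, and $\sup|F_N-F_\infty|=O(1/N)$.*

A different construction reaches stronger coupling.

**Theorem 2.** *Let $1<K<2$. There are finitely many frequencies $\omega_j$ and fractions $p_j$ with the following property. For $N=\infty$, and for all large $N$ with $p_jN+O(1)$ oscillators at frequency $\omega_j$, Eq. (1) has a locally attracting four-dimensional manifold containing a compact invariant set on which the mean-field signal has positive topological entropy.*

To discuss arbitrary frequencies, let $\mathcal A$ be the set of states lying on solutions that are bounded for all $t\in\mathbb R$. Each state in $\mathcal A$ gives a delay vector $(Z(0),Z(\tau),\dots,Z(n\tau))$. Let $D(K)$ be the supremum of the box-counting dimension of the set of these vectors, taken over $n$, $\tau$, and all finite or infinite ensembles.

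**Theorem 3.** *If $0<K\le1$, then $D(K)=\infty$. If $K>1$, then*

$$\frac{2K}{K-1}-2\le D(K)\le\frac{2K}{K-1},$$

*and the upper bound also holds for $\mathcal A$ itself in $L^2$. If $K\ge3$, every finite ensemble has zero topological entropy.*

## III. Low Dimensional Reconstruction

We now prove parts (a), (b) and (d) of Theorem 1. Three small parameters are chosen in order: an unfolding parameter $h$, the inverse band spacing $\varepsilon$, and the tolerance $\delta$.

### A. Phase equations

First let each group consist of identical oscillators in a common state. With $\kappa_j=Kp_j$,

$$\dot z_j=(a+i\omega_j-|z_j|^2)z_j+\sum_k\kappa_kz_k,\qquad \omega_j=\frac j\varepsilon+e_j. \tag{2}$$

Take $\kappa_{\pm1}=\kappa_{\pm2}=\kappa$ and $\kappa_0=K-4\kappa$, and define

$$\rho_j=\sqrt{a+\kappa_j},\qquad I_j=\kappa_j\rho_j^2,\qquad \gamma=\frac{\rho_1}{\rho_0},\qquad 1+\mu=\frac{4I_1}{I_0}.$$

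We require $\kappa_j>\max(0,K-1)$. Because $K<5/4$, the admissible $\kappa$ form a nonempty interval. On it, $4I_1/I_0$ increases from $0$ to $\infty$ with positive derivative, so $\mu$ is a free parameter. The value $\mu=0$ corresponds to $\kappa=(2-\sqrt{4-3K})/6$.

The four three-term arithmetic progressions in $\{-2,\dots,2\}$ give the resonant angles

$$\psi_\pm=\phi_0-2\phi_{\pm1}+\phi_{\pm2},\qquad \eta_k=\phi_{-k}-2\phi_0+\phi_k\quad(k=1,2).$$

They satisfy $\eta_2=\psi_++\psi_-+2\eta_1$.

**Lemma 1.** *Fix $\mu$ and real numbers $d_j$. For small $\varepsilon$, the $e_j$ can be chosen so that Eq. (2) has a smooth, exponentially attracting invariant torus $z_j=\rho_je^{i\phi_j}+O(\varepsilon)$, on which*

$$\dot\phi_j=\frac j\varepsilon+\kappa I_0\varepsilon^2\,[\,d_j-\Phi_j+O(\varepsilon)\,]. \tag{3}$$

*The errors are in $C^1$, and*

$$\begin{aligned}
\Phi_0&=\tfrac{1+\mu}4\left[\gamma\sin\psi_++\gamma\sin\psi_-+2\sin\eta_1+\tfrac12\sin\eta_2\right],\\
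\Phi_{\pm1}&=2\gamma\sin\psi_\pm+\sin\eta_1,\\
\Phi_{\pm2}&=\gamma\sin\psi_\pm+\tfrac14\sin\eta_2 .
\end{aligned}$$

*Proof.* Multiplied by $\varepsilon$, the linear part of Eq. (2) is an analytic perturbation of $\mathrm{diag}(ij)$, which has simple eigenvalues. It is therefore diagonalized by $z=VB$, with eigenvalues $in/\varepsilon+a+\kappa_n+ie_n+O(\varepsilon)$. Here $V_{kk}=1$ and, for $l\ne k$,

$$V_{lk}=\frac{\varepsilon\kappa_k}{i(k-l)}+O(\varepsilon^2),\qquad (V^{-1})_{lk}=-V_{lk}+O(\varepsilon^2).$$

The nonlinear term in $\dot B_n$ is

$$-\sum_{j,k,m}\Gamma^n_{jkm}B_jB_kB_m^*,\qquad \Gamma^n_{jkm}=\sum_l(V^{-1})_{nl}V_{lj}V_{lk}V_{lm}^*.$$

Thus $\Gamma^n_{jkm}=O(\varepsilon^{4-q})$, where $q$ is the largest multiplicity of an index among $n,j,k,m$.

Call a monomial nonresonant if $j+k-m-n\ne0$. Such monomials have coefficients $O(\varepsilon)$ and rotate at frequencies of order $1/\varepsilon$, so a polynomial substitution of size $\varepsilon^2$ removes them. The new terms of order $\varepsilon^2$ are commutators of this substitution with the field $(a+\kappa_n+ie_n-|B_n|^2)B_n$. That field commutes with separate rotations of each $B_n$, so the new terms are again nonresonant. A second substitution, of size $\varepsilon^3$, removes them and leaves a smooth remainder $O(\varepsilon^3)$. Both substitutions respect global rotation.

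There are three kinds of resonant monomial.

1. Those with four distinct indices are $O(\varepsilon^3)$.

2. The monomials $|B_m|^2B_n$ have coefficients $-\delta_{mn}+O(\varepsilon)$. Together with the linear part, they give an invariant torus $|B_n|=\rho_n+O(\varepsilon)$ with constant frequencies $n/\varepsilon+e_n+O(\varepsilon)$. By the implicit function theorem we can choose the $e_n$ so that these frequencies equal $n/\varepsilon+\kappa I_0\varepsilon^2d_n$.

3. The rest come from progressions $(m,j,n)$ with $n-j=j-m=\Delta\neq0$. To leading order only $l=j$ contributes to $\Gamma$. This adds

$$\frac{\varepsilon^2\kappa_j\kappa_m}{\Delta^2}B_j^2B_m^*\ \text{ to }\dot B_n,\qquad -\frac{2\varepsilon^2\kappa_m\kappa_n}{\Delta^2}B_mB_nB_j^*\ \text{ to }\dot B_j,$$

and adds the first expression with $m$ and $n$ interchanged to $\dot B_m$.

Let $\phi_n=\arg B_n$, and let $y$ be the deviation of the moduli from the torus in item 2. Then

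$$\dot y=-2\,\mathrm{diag}(\rho_n^2)\,y+O(\varepsilon|y|+|y|^2+\varepsilon^2).$$

The standard integral manifold construction [14] gives an attracting torus $y(\phi)=O(\varepsilon^2)$ in $C^2$. Its estimates are uniform in $\varepsilon$, because the large drift $n/\varepsilon$ is constant and drops out of all variational equations. The phase velocities depend on $y$ with coefficients $O(\varepsilon)$, so this displacement changes them by only $O(\varepsilon^3)$.

By item 3, each progression therefore contributes

$$-\varepsilon^2\,\frac{I_mI_jI_n}{\rho_m\rho_n\Delta^2}\,\sin(\phi_m+\phi_n-2\phi_j)$$

to each of $I_m\dot\phi_m$, $I_n\dot\phi_n$ and $\tfrac12I_j\dot\phi_j$. For $\psi_\pm$, $\eta_1$ and $\eta_2$, the displayed fraction equals $\kappa I_0I_1$ times $\gamma$, $1$ and $1/4$, respectively. Summing gives Eq. (3). ∎

### B. The slow variables

Modulo global rotation, coordinates on the torus are the fast angle $\vartheta=\phi_1-\phi_0$ and the slow angles $\psi_+,\psi_-,\eta_1$. Define $\eta_0\in(0,\pi/2)$ by

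$$2\cos\eta_0=c_0:=\sqrt6-2,\qquad\text{so that}\qquad \cos2\eta_0+4\cos\eta_0=0 .$$

**Lemma 2.** *Fix $\alpha,\beta>0$. For small $h>0$ there are $\mu=O(h)$, constants $d_j$, and affine coordinates $w=(X,Y,W)$ for the slow angles with the following property. In the time $\kappa I_0\varepsilon^2ht$, Eq. (3) without its $O(\varepsilon)$ term becomes the Shimizu–Morioka system*

$$\dot X=Y,\qquad \dot Y=(1-W)X-\beta Y,\qquad \dot W=-\alpha W+X^2, \tag{4}$$

*up to $O(h^{1/2})$ in $C^1$ on bounded sets. As $h\to0$, bounded sets of $w$ shrink to the point $(\psi_+,\psi_-,\eta_1)=(\pi/2,-\pi/2,\eta_0)$.*

*Proof.* Write $\eta_1=P-Q$, $\eta_2=P+Q$ and $\psi_\pm=\xi\pm(\pi/2+\chi)$. Then $\xi=(3Q-P)/2$. Put

$$S=\gamma\sin\xi\sin\chi,\qquad f=\sin\eta_1-\tfrac14\sin\eta_2.$$

With a prime for the derivative in $\kappa I_0\varepsilon^2t$, Eq. (3) gives

$$\begin{aligned}
Q'&=\mathrm{const}+f-S,\\
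P'&=\mathrm{const}+2S+\mu\left(\sin\eta_1+\tfrac14\sin\eta_2-S\right),\\
\chi'&=\mathrm{const}+3\gamma\cos\xi\cos\chi .
\end{aligned} \tag{5}$$

The $d_j$ make the three constants arbitrary. Choose them so that $\xi=0$, $\eta_1=\eta$, $\chi=\chi_0$ is an equilibrium, and put $\sigma=\gamma\sin\chi_0$. At this point

$$f_Q=-\cos\eta-\tfrac14\cos2\eta,\qquad f_P=\cos\eta-\tfrac14\cos2\eta.$$

The Jacobian is block diagonal. Its $\chi$ entry is $-3\sigma$, and its $(Q,P)$ block is

$$J=\begin{pmatrix}f_Q-\frac32\sigma&f_P+\frac12\sigma\\[2pt] \frac32(2-\mu)\sigma-\mu f_P&-\frac12(2-\mu)\sigma-\mu f_Q\end{pmatrix}.$$

At $(\eta,\chi_0,\mu)=(\eta_0,0,0)$ we have $f_Q=0$ and $f_P=c_0$. To first order about this point,

$$\mathrm{tr}\,J=\sin\eta_0(1+\cos\eta_0)(\eta-\eta_0)-\tfrac52\sigma,\qquad \det J=c_0(c_0\mu-3\sigma).$$

Hence $(\eta,\chi_0,\mu)\mapsto(\sigma,\mathrm{tr}\,J,\det J)$ is a local diffeomorphism. A change of size $O(h)$ therefore achieves

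$$3\sigma=\alpha h,\qquad \mathrm{tr}\,J=-\beta h,\qquad \det J=-h^2 .$$

Let $x_1,x_2,x_3$ be the deviations of $Q,P,\chi$ from equilibrium. With $\ell^2=8/(81\gamma^2c_0)$, set

$$x_1=\ell h^{3/2}X,\qquad J_{11}x_1+J_{12}x_2=\ell h^{5/2}Y,\qquad x_3=-\frac{h^2W}{3\gamma c_0}.$$

Since $J_{11}=O(h)$ and $J_{12}=c_0+O(h)$, we have $x_2=O(h^{5/2})$. The nonlinear terms of the three equations (5) are then

$$N_1=O(h^3),\qquad N_2=3\gamma x_1x_3+O(h^4),\qquad N_3=-\tfrac{27}8\gamma x_1^2+O(h^4).$$

These bounds also hold for derivatives in $w$. Writing $v=J_{11}x_1+J_{12}x_2$, we obtain

$$x_1'=v+N_1,\qquad v'=h^2x_1-\beta hv+J_{11}N_1+J_{12}N_2,\qquad x_3'=-\alpha hx_3+N_3 .$$

Substituting the scalings gives Eq. (4), with errors $O(h^{1/2})$. ∎

Capiński, Turaev and Zgliczyński [12] proved that for some $\alpha,\beta>0$, Eq. (4) has a bounded, strictly forward invariant domain on which it is *pseudohyperbolic*. This means that there is a continuous invariant splitting into planes and lines with two properties. The lines contract exponentially and exponentially faster than any vector in the planes, and area in the planes expands exponentially.

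We fix such $\alpha$ and $\beta$. Let $\mathcal D$ be a regular sublevel set of a smooth Lyapunov function for the maximal attractor of that domain. The vector field of Eq. (4) points strictly inward on $\partial\mathcal D$.

### C. Frequency bands and finite size

To compare all ensembles in one space, label each group by its own copy of $[0,1]$. The state then lies in $(L^\infty)^5$, and $Z=\sum_jp_j\int_0^1z_j\,ds$. The vector field is polynomial and depends affinely on the parameter $\theta=(p_j,\omega_j(\cdot))$, which we measure in the supremum norm. Let $\theta_0$ be the value given by Lemmas 1 and 2.

At $\theta_0$, the torus of Lemma 1 lies in the subspace of functions that are constant on each group. The linearization also preserves the complementary subspace of functions with zero mean in each group. There it acts pointwise:

$$\dot u=(a+i\omega_j-2|z_j|^2)u-z_j^2u^*.$$

Thus $|u|$ decays at a rate at least $|z_j|^2-a=\kappa_j+O(\varepsilon)>0$. Rates tangent to the torus are $O(\varepsilon^2)$. The torus is therefore normally hyperbolic and attracting in all of $(L^\infty)^5$.

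We apply the theorem of Bates, Lu and Zeng [15]. It says that a compact, connected, normally hyperbolic $C^2$ invariant manifold of a semiflow in a Banach space persists under $C^1$-small perturbations. The perturbed manifold is locally unique and normally hyperbolic, and it tends to the original in $C^1$.

For $\|\theta-\theta_0\|\le\delta$ we obtain attracting tori $\mathcal M_\theta$. Each is a $C^1$ graph over $\phi$, where $\phi$ is computed from the five group averages. The reduced vector fields tend to Eq. (3) in $C^1$ as $\delta\to0$. Uniqueness makes $\mathcal M_\theta$ rotation invariant. For a finite ensemble, the corresponding step functions form a closed invariant subspace containing $\mathcal M_{\theta_0}$. The graph transform that produces $\mathcal M_\theta$ never leaves this subspace, so $\mathcal M_\theta$ belongs to the finite system. This proves (a).

Since $\dot\vartheta$ is close to $1/\varepsilon$, we may use $\vartheta$ as time:

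$$\frac{dw}{d\vartheta}=\kappa I_0h\varepsilon^3\,[\,f_{\rm SM}(w)+E(w,\vartheta)\,]. \tag{6}$$

Here $f_{\rm SM}$ is the vector field of Eq. (4). By choosing $h$, then $\varepsilon$, then $\delta$ small, we make $E$ and $\partial_wE$ arbitrarily small on $\mathcal D$. Hence $\mathcal U=\mathcal D\times S^1$ is a trapping region, and we define $F$ by advancing $\vartheta$ through $2\pi$.

For (d), let $\theta_N$ and $\theta_\infty$ describe the sampled and continuous bands, so that $\|\theta_N-\theta_\infty\|=O(1/N)$. Persistence at $\theta_\infty$ gives $C^1$ convergence.

To get the rate, choose a time after which the limiting flow halves distances to $\mathcal M_{\theta_\infty}$. Over that time the two flows differ by $O(1/N)$. If $d$ is the largest distance from a point of the invariant set $\mathcal M_{\theta_N}$ to $\mathcal M_{\theta_\infty}$, then

$$d\le d/2+O(1/N).$$

The graphs are uniformly Lipschitz, so they and their reduced vector fields differ by $O(1/N)$. Gronwall's inequality gives the same bound for the return maps.

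### D. Delay coordinates

Take $\tau=2\pi\varepsilon/9$ and $m_j=p_j\rho_j$. Up to an error that is arbitrarily small in $C^1$, the delay vector in (b) consists of nine equally spaced values of

$$x\mapsto\Big|\sum_jm_je^{i\phi_j}e^{ijx}\Big|^2 .$$

This is a trigonometric polynomial of degree four, so the nine values determine its Fourier coefficients linearly. These include

$$\begin{aligned}
q_4&=m_1^2e^{i(\phi_2-\phi_{-2})},\\
q_3&=m_1^2\left[e^{i(\phi_2-\phi_{-1})}+e^{i(\phi_1-\phi_{-2})}\right],\\
q_2&=m_0m_1\left[e^{i(\phi_2-\phi_0)}+e^{i(\phi_0-\phi_{-2})}\right]+m_1^2e^{i(\phi_1-\phi_{-1})}.
\end{aligned}$$

Consider the circle on which $\vartheta$ varies and the slow angles equal $(\pi/2,-\pi/2,\eta_0)$. On it, the two bracketed terms in $q_3$ differ in phase by $\eta_0$, and those in $q_2$ differ by $2\eta_0$. Neither angle is a multiple of $\pi$.

Suppose a tangent vector $d\phi$ annihilates $q_4$, $q_3$ and $q_2$. From $q_4$ we get $d\phi_2=d\phi_{-2}$. From $q_3$ we get $d\phi_2=d\phi_{-1}$ and $d\phi_1=d\phi_{-2}$. Then $q_2$ gives $d\phi_0=d\phi_2$. So $d\phi$ is a global rotation, and the map is an immersion along the circle.

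It is also injective on the circle, since $q_3$ and $q_4$ are nonzero multiples of $e^{3i\vartheta}$ and $e^{4i\vartheta}$. It therefore embeds a fixed compact neighborhood of the circle, and this property survives small $C^1$ errors. For small $h$ the neighborhood contains $\mathcal U$, which proves (b).

## IV. Attractor Invariants

### A. Lyapunov exponents and entropy

We prove Theorem 1(c), using the robustness of pseudohyperbolicity under periodic perturbation [16]. Fix a thin cone field about the invariant planes of Eq. (4). Choose $T$ so that the time-$T$ map sends this cone field strictly into itself and multiplies the area of every plane in it by more than 2. This map also contracts volume, since the divergence of Eq. (4) is $-\alpha-\beta$.

All three properties are $C^1$-open. By Eq. (6) they hold for $G=F^n$, where $n=\lfloor T/(2\pi\kappa I_0h\varepsilon^3)\rfloor$ does not depend on the ensemble. Consequently $\|DG^k\|\ge2^{k/2}$ everywhere, and every orbit of $F$ has maximal exponent at least $c=(\ln2)/(2n)$. For an ergodic measure,

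$$\lambda_1+\lambda_2>0>\lambda_1+\lambda_2+\lambda_3,$$

so $d_L=2+(\lambda_1+\lambda_2)/|\lambda_3|$ lies strictly between 2 and 3.

For the entropy, take a small flat disc whose chords lie in the cone. By strict cone invariance, if two sufficiently close points differ by a cone vector, so do their images. Consider the part of the disc that stays within a small fixed distance of a given orbit for $k$ steps. Its image under $G^k$ is a Lipschitz graph of bounded diameter over a plane, and so has bounded area. The part itself therefore has area $O(2^{-k})$.

At least a constant times $2^k$ such parts are needed to cover the disc. Thus $G$ has entropy at least $\ln2$, and $F$ has entropy at least $2c$. This completes Theorem 1. ∎

### B. Chaos up to $K=2$

We prove Theorem 2. Put $b=K-1\in(0,1)$. The map $z\mapsto|z|^2z$ is monotone, so two oscillators with the same frequency and forcing approach each other at rate at least $b$. It therefore suffices to treat $M$ synchronized groups, with linearization

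$$L=\mathrm{diag}(-b+i\omega_j)+\mathbf 1\kappa^{\mathsf T}$$

at $z=0$. The same contraction shows that the signal $Z(\cdot)$ determines a bounded complete solution, so positive entropy of the flow is visible in the mean field.

*Prescribing the spectrum.* We use a classical inverse spectral construction [17]. Suppose $\mathrm{Re}\,\lambda_k>-b$ and $\sum_{k=1}^M(\mathrm{Re}\,\lambda_k+b)=K$. Define

$$\Theta(\lambda)=\prod_{k=1}^M\frac{\lambda-\lambda_k}{\lambda+2b+\lambda_k^*},\qquad H=\frac{1-\Theta}{1+\Theta}.$$

Then $\Theta$ is a Blaschke product for the half-plane $\mathrm{Re}\,\lambda>-b$. Hence $H$ has positive real part there, is imaginary on the boundary, and behaves as $K/\lambda$ at infinity. It follows that

$$H=\sum_{j=1}^M\kappa_jR_j,\qquad R_j=\frac1{\lambda+b-i\omega_j},$$

with distinct real $\omega_j$, positive $\kappa_j$, and $\sum\kappa_j=K$. The eigenvalues of $L$ are the roots of $H=1$, which are the $\lambda_k$.

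Choose an integer $n$ with $q=b-(2-K)/n>0$. Prescribe the two eigenvalues $\pm h\sqrt\Lambda$, with $\Lambda\in\mathbb C$, and $n$ eigenvalues equal to $-q+i\Omega$. The trace condition holds, and $L$ depends smoothly on $h^2\Lambda$.

*Center manifold.* At $h=0$, evaluate $R$ at $\lambda=0$ and take powers componentwise. Then

$$LR=0,\qquad L(-R^2)=R,\qquad \sum\kappa_jR_j=1,\qquad\sum\kappa_jR_j^2=0,$$

and $(\kappa_jR_j)$ is the left null vector. All nonzero eigenvalues are stable, so there is an attracting, rotation invariant center manifold of real dimension four.

Use coordinates $z=A_1R-A_2R^2+\cdots$, adjusted smoothly so that the linear part is $\dot A_1=A_2$, $\dot A_2=h^2\Lambda A_1$. Scale $A_1=hA$, scale $A_2$ by $h^2$, and use the time $ht$. This gives

$$A''=\Lambda A+C|A|^2A+O(h),\qquad C=\frac{\sum\kappa_jR_j^3R_j^*}{\sum\kappa_jR_j^3}. \tag{7}$$

Applying $R_jR_j^*=(R_j+R_j^*)/(2b)$ three times gives

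$$\sum\kappa_jR_j^3R_j^*=\frac1{2b}\Big(\sum\kappa_jR_j^3+\frac1{2b^2}\Big).$$

Expanding $\Theta$ at zero gives

$$\sum\kappa_jR_j^3=\tfrac12H''(0)=-\frac{\Theta_1}{2b^2},\qquad \Theta_1=\left(\frac{q-i\Omega}{2b-q-i\Omega}\right)^n .$$

Therefore $C=(1-1/\Theta_1)/(2b)$. This never vanishes, because $|\Theta_1|<1$. It is negative at $\Omega=0$, and it is asymptotic to $-i(2-K)/(b\Omega)$ as $\Omega\to\infty$. By continuity, $\mathrm{Re}\,C/|C|$ takes every value in $(-1,0)$.

*The Michelson limit.* After rescaling $A$, and conjugating it if necessary, we may take $C=-\nu^2+i\sqrt{1-\nu^4}$ with $\nu>0$ as small as we wish. We now make a long-wave scaling of the kind that leads from the Ginzburg–Landau to the Kuramoto–Sivashinsky equation:

$$\Lambda=-\tfrac12(C+\nu^6),\qquad |A|^2=\tfrac12+\nu^4y,\qquad A'/A=\nu^5w+i\nu^3x .$$

With time multiplied by $\nu$, Eq. (7) at $h=0$ becomes, modulo rotation,

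$$\dot x=y,\qquad\dot y=w,\qquad\dot w=x^2-y-\tfrac12,$$

up to $O(\nu^4)$. The variable $u=-2x$ then satisfies the Michelson equation $\dddot u+\dot u+u^2/2=1$.

Wilczak [13] proved that a return map of this equation has symbolic dynamics of positive entropy. The proof verifies finitely many covering relations, and these persist under small perturbations. Choose $\nu$ small, then $h$ small. The symbolic dynamics also survives the $O(1/N)$ change in the $\kappa_j$ for large $N$. ∎

### C. Dimension for arbitrary frequencies

We prove Theorem 3. For the lower bounds, take $M$ equal groups with frequencies $j/\varepsilon$, where $a+K/M>0$. Any $M$ is allowed if $K\le1$, and any $M<K/(K-1)$ is allowed if $K>1$.

The eigenvalues at the origin of $\mathbb C^M$ are $\lambda_j=ij/\varepsilon+a+K/M+O(\varepsilon)$. For small $\varepsilon$ they all have positive real part, so $\mathcal A$ contains a neighborhood of this origin. The eigenvectors are close to the coordinate vectors and thus have nonzero mean. For small $\tau$ the numbers $e^{\lambda_j\tau}$ are distinct. By the Vandermonde determinant, the first $M$ delays of $Z$ are local coordinates. Hence $D(K)\ge2M$, which gives both lower bounds.

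For the upper bound let $b=K-1>0$. Monotonicity of $|z|^2z$ gives, on $\mathcal A$,

$$\frac d{dt}|z(s)-z(s')|\le-b\,|z(s)-z(s')|+|\omega(s)-\omega(s')| .$$

Every state in $\mathcal A$ is therefore a bounded $1/b$-Lipschitz function of the frequency. By the Arzelà–Ascoli theorem, $\mathcal A$ is compact in $L^\infty$, and so the $L^\infty$ and $L^2$ topologies coincide on it.

If $u$ is the difference of two nearby solutions in $\mathcal A$, the error in linearizing the equation is $O(\|u\|_\infty\|u\|_2)=o(\|u\|_2)$, uniformly on bounded time intervals. Thus the flow is uniformly quasidifferentiable on $\mathcal A$ in $L^2$, with a derivative that is continuous in operator norm.

The linearized operator is

$$\mathcal Lu=(-b+i\omega-|z|^2)u-2z\,\mathrm{Re}(z^*u)+K\int u\,ds .$$

In the real inner product of $L^2$,

$$(\mathcal Lu,u)\le-b\|u\|_2^2+K\left[(u,1)^2+(u,i)^2\right].$$

For orthonormal $u_1,\dots,u_n$, Bessel's inequality gives

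$$\sum_{k=1}^n(\mathcal Lu_k,u_k)\le2K-n(K-1). \tag{8}$$

We apply the theorem of Chepyzhov and Ilyin [18]. For a compact invariant set with the differentiability just verified, it says that if the $n$-dimensional traces are bounded by a decreasing linear function of $n$, then the box-counting dimension is at most the zero of that function. This gives $\dim\mathcal A\le2K/(K-1)$. Delay vectors are Lipschitz functions on $\mathcal A$, so they obey the same bound.

Finally, suppose that $K\ge3$ and that a finite ensemble has positive entropy. By the variational principle it has an ergodic measure of positive entropy, and Ruelle's inequality [19] gives $\lambda_1>0$. The vectors $\dot z$ and $iz$ are independent almost everywhere, since an orbit on which they are dependent is fixed or periodic. Both solve the linearized equation, and by recurrence they supply two zero exponents. Hence $\lambda_1+\lambda_2+\lambda_3>0$. But Eq. (8) bounds this sum by $3-K\le0$, a contradiction. ∎

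Table I collects the results.

**Table I.** Macroscopic chaos and dimension for Eq. (1).

| Coupling | Chaos for suitable frequencies | Dimension bound for all frequencies and $N$ |
|---|---|---|
| $0<K\le1$ | robust strange attractor | none exists |
| $1<K<5/4$ | robust strange attractor | $2K/(K-1)$ |
| $5/4\le K<2$ | invariant set of positive entropy | $2K/(K-1)$ |
| $2\le K<3$ | open | $2K/(K-1)\le4$ |
| $K\ge3$ | impossible for finite $N$ | $2K/(K-1)\le3$ |

## V. Discussion

We have shown that the Landau–Stuart ensemble can have an exact four-dimensional macroscopic description with a strange attractor, at the coupling strength studied in Ref. [4] and throughout $0<K<5/4$. The description can be recovered from the scalar order parameter. Finite size does not add noise in these examples: it deforms the return map by $O(1/N)$. For $K>1$, finite macroscopic dimension is a property of every ensemble, and our bound is optimal to within two.

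The results have limits. The bands in Theorem 1 are narrow and widely separated, the chaos is slow, and we have not estimated $\delta$ or $c$. The chaotic set in Theorem 2 need not attract. The quantity $D(K)$ counts unstable as well as stable motions. We have not decided whether chaos occurs for $2\le K<3$. Nor have we proved chaos for the uniform distribution of Ref. [4], where some oscillators may fail to be entrained by the mean field and the contraction used in Sec. III C need not hold.
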